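\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\CA}{\mathcal A}
\newcommand{\CT}{\mathcal T}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{An elementary count of cyclic $\ell$-covers of genus $g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a prime $\ell$ and $q\equiv 1 \pmod \ell$, Bucur, David, Feigon, Kaplan, Lal\'in, Ozman and Wood counted the $\ell$-cyclic extensions of $\F_q(X)$ with given conductor degree and given behavior at finitely many places. We give a short elementary proof of their theorem, including the explicit constants, all secondary terms and the square-root error term. We drop the squarefree condition on the Kummer generator, which makes the count exact, and then restore it by one convolution. No class field theory, reciprocity law, Dirichlet $L$-function or contour integral is used. We also show that a constant term in the original statement must be read as periodic in the degree.
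\\
\\
{\bf Keywords:} cyclic covers, curves over finite fields, Kummer extensions, convolution method
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Fix a prime $\ell$ and a prime power $q\equiv 1\pmod \ell$, and let $\mathcal H_{g,\ell}$ be the moduli space of $\ell$-cyclic covers of $\PP^1$ of genus $g$. The purpose of this paper is to derive by elementary counting the distribution of $\#C(\F_q)$ on $\mathcal H_{g,\ell}$ for large $g$, and the count of field extensions that lies behind it.

Kurlberg and Rudnick \cite{KR} found this distribution for $\ell=2$. In general a cover has an affine model
\[
Y^\ell=c\,f_1f_2^2\cdots f_{\ell-1}^{\ell-1},\qquad f_1f_2\cdots f_{\ell-1}\text{ squarefree},
\]
and Bucur, David, Feigon and Lal\'in \cite{BDFL} treated the limit in which every $\deg f_i$ is large. Large genus only forces one of these degrees to be large. To reach all of $\mathcal H_{g,\ell}$, Bucur, David, Feigon, Kaplan, Lal\'in, Ozman and Wood \cite{B+} left the affine models for class field theory. We return to the models and observe that one large degree is enough. Without the squarefree condition, the factor of largest degree is exactly equidistributed in residue classes, whatever the other factors are.

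Put $K=\F_q(X)$. As in \cite[Section 2.2]{B+}, an \emph{$\ell$-cyclic extension} is a Galois extension $L/K$ with a chosen isomorphism $\Gal(L/K)\cong\Z/\ell\Z$, so each field is counted $\ell-1$ times. Take disjoint finite sets of places $\V_R,\V_S,\V_I$ with union $\V$. The places may have any degree and may include $\infty$. For $n\ge1$, write $N(n;\V_R,\V_S,\V_I)$ for the number of $\ell$-cyclic extensions with conductor of degree $n$ that are ramified on $\V_R$, split on $\V_S$ and inert on $\V_I$. When $\V=\varnothing$ we write $N(n)$. Set $|v|=q^{\deg v}$. Implied constants may depend on the fixed data $q,\ell,\V,\varepsilon$.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{B+}}]\label{thm:main}
There are a monic polynomial $P\in\R[X]$ of degree $\ell-2$ and a function $\rho:\Z\to\R$ of period $\ell$ and mean zero, both depending only on $q,\ell,\V_R$ and $\V$, such that for every $\varepsilon>0$
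\begin{equation}\label{eq:main}
N(n;\V_R,\V_S,\V_I)=C_\ell\Big(\prod_{v\in\V}c_v\Big)q^n\big(P(n)+\rho(n)\big)+O\big(q^{(\frac12+\varepsilon)n}\big).
\end{equation}
Here $C_\ell>0$ is the following product over all places of $K$,
\begin{equation}\label{eq:C}
C_\ell=\frac{(1-q^{-2})^{\ell-1}}{(\ell-2)!}\prod_{j=1}^{\ell-2}\prod_v\left(1-\frac{j|v|^{-2}}{(1+|v|^{-1})(1+j|v|^{-1})}\right),
\end{equation}
and
\[
c_v=\frac{1}{\ell\,(1+(\ell-1)|v|^{-1})}\times
\begin{cases}
\ell(\ell-1)|v|^{-1}& \text{if }v\in\V_R,\\
1&\text{if }v\in\V_S,\\
\ell-1&\text{if }v\in\V_I.
\end{cases}
\]
If $\ell=2$, then $\rho(n)=(-1)^n$ and all the counts vanish for odd $n$. Moreover $N(2)=2q^2$, and $N(n)=2(q^n-q^{n-2})$ for even $n>2$. For even $n$ and any place $v_0$,
\begin{equation}\label{eq:ram2}
\left|N(n;\{v_0\},\varnothing,\varnothing)-2\,\frac{1-q^{-2}}{1+|v_0|^{-1}}\,q^{n-\deg v_0}\right|\le 2q^2 .
\end{equation}
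\end{thm}

The statement in \cite{B+} (we refer to the arXiv version of May 2015) does not display $\rho$. Its proof does produce terms of the form $q^n\omega^n$ with $\omega^\ell=1$, and assigns them to the constant coefficient of $P$. That coefficient therefore depends on $n$ modulo $\ell$, and \eqref{eq:main} makes the dependence visible. Remark \ref{rem:periodic} shows that there is no $\ell$ for which $\rho$ can be omitted. In the same way, the factor $1+(-1)^n$ is missing from the printed form of \eqref{eq:ram2}.

Since $P$ and $\rho$ do not distinguish $\V_S$ from $\V_I$, the theorem also contains the comparison made in \cite[Corollary 1.2]{B+}.

\begin{cor}
For every place $v$,
\[
N(n;\varnothing,\varnothing,\{v\})=(\ell-1)\,N(n;\varnothing,\{v\},\varnothing)+O\big(q^{(\frac12+\varepsilon)n}\big).
\]
\end{cor}

Taking $\V$ to be the set of places of degree one gives the distribution of points. Below, $|\cdot|'$ counts each cover with weight $1/|\Aut(C)|$.

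\begin{thm}[{\cite[Theorem 1.3]{B+}}]\label{thm:points}
Let $X_1,\dots,X_{q+1}$ be independent random variables, each equal to $0$, $1$, $\ell$ with respective probabilities
\[
\frac{(\ell-1)q}{\ell(q+\ell-1)},\qquad \frac{\ell-1}{q+\ell-1},\qquad \frac{q}{\ell(q+\ell-1)}.
\]
As $g\to\infty$ through the possible genera, namely those with $(\ell-1)\mid 2g$,
\[
\frac{|\{C\in\mathcal H_{g,\ell}(\F_q):\#C(\F_q)=m\}|'}{|\mathcal H_{g,\ell}(\F_q)|'}
=\Prob(X_1+\dots+X_{q+1}=m)+O\left(\frac1g\right).
\]
\end{thm}

\subsection{Relation to previous work and outline of the paper}

The proof in \cite{B+} follows Wright \cite{Wr} and Wood \cite{Wo} in counting homomorphisms from the id\`ele class group. It detects splitting with power residue symbols, continues the resulting Euler products by means of the reciprocity law and Dirichlet $L$-functions, applies a Tauberian theorem, and handles inert places by inclusion-exclusion. He \cite{He} has recently obtained the leading asymptotic for all abelian groups over all global function fields, using class field theory and harmonic analysis.

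The closest earlier proof is Meisner's \cite{Me}, for abelian covers with conditions at rational points. It already replaces class field theory by Kummer theory, and we use the same tuples $(f_1,\dots,f_{\ell-1})$ as \cite{BDFL, Me}. Meisner then expands the local conditions in Dirichlet characters, continues each twisted Euler product analytically, and evaluates a contour integral. Our proof needs none of these three steps. Ramified, split and inert places are all covered by one formula, and the only estimate is the convergence of one product.

The ingredients are classical. For $\ell=2$, exact equidistribution followed by a squarefree sieve is the method of \cite{KR}. The equidistribution of monic polynomials is also the reason that Dirichlet $L$-functions are polynomials, which is how it enters \cite{B+}. Both \cite{B+} and \cite{Me} detect a congruence on degrees with roots of unity, as we do. The sieve is the usual convolution method, and the device of avoiding truncation by an estimate valid on the whole range is familiar from Ramar\'e's work \cite{Ra}. The simplification comes from the order of the steps: we sum over all degree vectors first, while the count is still exact, and sieve once at the end. We do not recover the later refinement \cite{BCDGL}, which uses a Lindel\"of bound to make the error term uniform in a prescribed place.

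Section \ref{sec:setup} turns extensions into tuples of polynomials, and Section \ref{sec:tuples} proves two lemmas about tuples. Theorem \ref{thm:main} is proved in Section \ref{sec:ell} and Theorem \ref{thm:points} in Section \ref{sec:points}.

\section{Background and setup}\label{sec:setup}

\subsection{Notation}

Put $r=\ell-1$ and $\theta=\frac12+\varepsilon$. We may assume $\theta<1$. A finite place $v$ is identified with its monic irreducible polynomial. We use the uniformizers $\pi_v=v$ and $\pi_\infty=1/X$, and write $\kappa_v$ for the residue field. Let $\W=\V\cup\{\infty\}$, and let $M$ be the product of the finite places in $\W$.

Let $\CQ$ be the finite-dimensional real vector space of functions on $\Z$ of the form
\[
(\text{polynomial of degree at most }r-1)+(\text{function of period $\ell$ and mean zero}).
\]
The two summands are unique. For $Q\in\CQ$, let $\lambda(Q)$ be the coefficient of degree $r-1$ in the first summand. Translation of the variable preserves both $\CQ$ and $\lambda$.

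\subsection{From field extensions to local data}

We use the following textbook facts of Kummer theory; see \cite[Chapter VI, \S8]{La} and \cite[Theorem 3.3.7, Proposition 3.7.3]{St}. After fixing a primitive $\ell$th root of unity in $\F_q$, the $\ell$-cyclic extensions correspond bijectively to the nontrivial classes $F\in K^\times/K^{\times\ell}$, with $L=K(\sqrt[\ell]{F})$. A place $v$ ramifies exactly when $\ell\nmid\ord_vF$. An unramified place splits if the residue of $F\pi_v^{-\ord_vF}$ is an $\ell$th power in $\kappa_v$, and is inert otherwise. Ramification is tame, so the conductor is the sum of the ramified places.

The group $U_v=\kappa_v^\times/\kappa_v^{\times\ell}$ has order $\ell$; we write it additively. Define a homomorphism
\[
K^\times/K^{\times\ell}\longrightarrow G=\prod_{v\in\W}(\Z/\ell\Z\times U_v),\qquad F\longmapsto[F]=(e_v,w_v)_{v\in\W},
\]
where $e_v$ is the class of $\ord_vF$ and $w_v$ is the class of $F\pi_v^{-\ord_vF}$. For a polynomial $F$, the pair $(e_\infty,w_\infty)$ records $-\deg F$ and the leading coefficient. Of the $\ell^2$ values of $(e_v,w_v)$,
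\begin{equation}\label{eq:types}
\ell r\text{ are ramified }(e_v\ne0),\qquad 1\text{ is split }(e_v=0,\ w_v=0),\qquad r\text{ are inert}.
\end{equation}
Our conditions on $\V$ thus say that $[F]$ lies in a certain product set $\Sigma\subset G$. For $x=(e_v,w_v)_v\in G$, put
\[
d(x)=\sum_{v\in\W,\ e_v\neq0}\deg v,\qquad k(x)=-\sum_{v\in\W}e_v\deg v\in\Z/\ell\Z .
\]

\subsection{From field extensions to tuples of polynomials}

Let $\CA$ be the set of polynomials $c\prod_{v\mid M}v^{a_v}$, where $0\le a_v\le r$ and $c$ runs over fixed representatives of $\F_q^\times/\F_q^{\times\ell}$. Let $\CT$ be the set of all tuples $\ff=(f_1,\dots,f_r)$ of monic polynomials prime to $M$, multiplied componentwise. Write
\[
\deg\ff=\deg f_1+\dots+\deg f_r,\qquad[\ff]=[f_1f_2^2\cdots f_r^r],
\]
and let $\mu^2(\ff)$ be $1$ if $f_1f_2\cdots f_r$ is squarefree and $0$ otherwise.

By unique factorization, each class in $K^\times/K^{\times\ell}$ is represented by $af_1f_2^2\cdots f_r^r$ for exactly one pair $(a,\ff)\in\CA\times\CT$ with $\mu^2(\ff)=1$. If its image in $G$ is $x$, its conductor has degree $d(x)+\deg\ff$. For the trivial class this number is $0$. Hence, for $n\ge1$,
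\begin{equation}\label{eq:dictionary}
N(n;\V_R,\V_S,\V_I)=\sum_{x\in\Sigma}\ \sum_{\substack{(a,\ff)\in\CA\times\CT\\ \deg\ff=n-d(x),\ [a]+[\ff]=x}}\mu^2(\ff).
\end{equation}

\section{Tuples of polynomials}\label{sec:tuples}

We first count without the weight $\mu^2$. For $m\in\Z$ and $x\in G$, let
\[
T(m,x)=\#\{(a,\ff)\in\CA\times\CT:\ \deg\ff=m,\ [a]+[\ff]=x\}.
\]

\begin{lem}\label{lem:exact}
There are functions $Q_k\in\CQ$, indexed by $k\in\Z/\ell\Z$, with
\[
\lambda(Q_k)=\lambda_0:=\frac{\ell^{-|\W|}}{(r-1)!}\prod_{v\mid M}(1-|v|^{-1})^r,
\]
such that $T(m,x)=q^mQ_{k(x)}(m)$ for all large $m$. Consequently,
\begin{equation}\label{eq:allm}
T(m,x)=q^mQ_{k(x)}(m)+O(q^{\theta m})\qquad\text{for all }m\in\Z,\ x\in G.
\end{equation}
\end{lem}

\begin{proof}
The polynomial $F=f_1f_2^2\cdots f_r^r$ is monic and prime to $M$, so it contributes nothing to the coordinates $w_\infty$ and $e_v$ for $v\mid M$. Exactly one $a\in\CA$ agrees with $x$ in these coordinates. With this $a$ and with $d_i=\deg f_i$, the other coordinates impose two conditions:
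\begin{enumerate}
\item[(i)] $d_1+2d_2+\dots+rd_r\equiv k(x)\pmod\ell$;
\item[(ii)] $F$ has a prescribed image in $U=\prod_{v\mid M}U_v$.
\end{enumerate}

Suppose $m\ge r\deg M$, and fix degrees $d_1,\dots,d_r$ with sum $m$. Some $d_j$ is at least $\deg M$. Every residue class modulo $M$ then contains exactly $q^{d_j-\deg M}$ monic polynomials of degree $d_j$, so $f_j$ is equidistributed in $U$ by the Chinese remainder theorem. So is $f_j^j$, because $\ell\nmid j$. Fixing the other $f_i$, we see that (ii) holds for exactly a fraction $1/|U|=\ell^{1-|\W|}$ of the tuples with these degrees.

The monic polynomials prime to $M$ have generating series
\[
Z(u)=\frac{\prod_{v\mid M}(1-u^{\deg v})}{1-qu}.
\]
Detecting (i) with complex $\ell$th roots of unity, we find that for $m\ge r\deg M$ the number $T(m,x)$ is the coefficient of $u^m$ in the rational function
\[
\ell^{-|\W|}\sum_{\zeta^\ell=1}\zeta^{-k(x)}Z(\zeta u)Z(\zeta^2u)\cdots Z(\zeta^ru).
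\]
Expand in partial fractions and take $m$ large. The term $\zeta=1$ has denominator $(1-qu)^r$. It contributes $q^m$ times a real polynomial with leading term $\lambda_0m^{r-1}$. Every other term has the squarefree denominator $\prod_{\omega}(1-q\omega u)$, where $\omega^\ell=1$ and $\omega\ne1$. Together they contribute $q^m$ times a linear combination of these $\omega^m$. This combination has period $\ell$ and mean zero, and it is real because $T(m,x)$ is. This proves the first claim.

For $m<0$ we have $T(m,x)=0$, and $q^mQ_k(m)=O(q^{\theta m})$ since $\theta<1$ and $Q_k$ has polynomial growth. Only finitely many $m$ remain, so \eqref{eq:allm} follows.
\end{proof}

The second lemma restores the weight $\mu^2$.

\begin{lem}\label{lem:sieve}
There is a function $h:\CT\to\Z$ such that $\mu^2(\ff)=\sum_{\bg\mid\ff}h(\bg)$ for all $\ff\in\CT$, and
\[
\sum_{\bg\in\CT}|h(\bg)|q^{-\theta\deg\bg}<\infty,\qquad
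\sum_{\bg\in\CT}h(\bg)q^{-\deg\bg}=\prod_{v\notin\W}(1+r|v|^{-1})(1-|v|^{-1})^r .
\]
\end{lem}

\begin{proof}
Consider the polynomial
\[
\eta(y_1,\dots,y_r)=(1+y_1+\dots+y_r)(1-y_1)\cdots(1-y_r).
\]
Let $h(\bg)$ be the product, over $v\notin\W$, of the coefficient of $\prod_iy_i^{\ord_vg_i}$ in $\eta$. Then $\sum_{\bg\mid\ff}h(\bg)$ is the product of the coefficients of $\prod_iy_i^{\ord_vf_i}$ in $\eta/\prod_i(1-y_i)=1+y_1+\dots+y_r$, and this product is $\mu^2(\ff)$.

The polynomial $\eta$ has constant term $1$ and no linear terms, and the absolute values of its coefficients sum to at most $2^r\ell$. The first series is therefore at most $\prod_{v\notin\W}(1+2^r\ell\,|v|^{-2\theta})$. This is finite, because $2\theta>1$ and there are at most $q^d$ finite places of degree $d$. The second series then converges absolutely, and it factors as $\prod_{v\notin\W}\eta(|v|^{-1},\dots,|v|^{-1})$.
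\end{proof}

\section{$\ell$-Cyclic extensions}\label{sec:ell}

We now prove Theorem \ref{thm:main}, leaving the additional statements for $\ell=2$ to Section \ref{sec:two}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Insert $\mu^2(\ff)=\sum_{\bg\mid\ff}h(\bg)$ in \eqref{eq:dictionary}, and abbreviate $t=d(x)+\deg\bg$. The quotient $\ff/\bg$ ranges freely over $\CT$, so
\[
N(n;\V_R,\V_S,\V_I)=\sum_{x\in\Sigma}\sum_{\bg\in\CT}h(\bg)\,T(n-t,\,x-[\bg]).
\]
Apply \eqref{eq:allm} to every term, including those with $t>n$. By Lemma \ref{lem:sieve} the errors sum to $O(q^{\theta n})$. Thus $N(n;\V_R,\V_S,\V_I)=q^nQ(n)+O(q^{\theta n})$, where
\begin{equation}\label{eq:Q}
Q(n)=\sum_{x\in\Sigma}\sum_{\bg\in\CT}h(\bg)\,q^{-t}\,Q_{k(x-[\bg])}(n-t).
\end{equation}
In a fixed basis of $\CQ$, the function $n\mapsto Q_k(n-t)$ has coordinates $O((1+t)^{r-1})=O(q^{(1-\theta)t})$. By Lemma \ref{lem:sieve} again, \eqref{eq:Q} converges absolutely in $\CQ$. Hence $Q\in\CQ$, and
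\[
\lambda(Q)=\lambda_0\cdot\sum_{x\in\Sigma}q^{-d(x)}\cdot\sum_{\bg\in\CT}h(\bg)q^{-\deg\bg}.
\]

It remains to identify this number. The sum over $\Sigma$ is a product over $v\in\W$. By \eqref{eq:types}, the factor at $v$ is $\ell r|v|^{-1}$, $1$ or $r$ according as $v$ lies in $\V_R$, $\V_S$ or $\V_I$. In each case it equals $\ell(1+r|v|^{-1})c_v$. If $\infty\notin\V$, the factor at $\infty$ is the sum of the three values, namely $\ell(1+rq^{-1})$. Therefore
\[
\lambda(Q)=\Big(\prod_{v\in\V}c_v\Big)\frac{(1-q^{-1})^{-r}}{(r-1)!}\prod_v(1+r|v|^{-1})(1-|v|^{-1})^r=C_\ell\prod_{v\in\V}c_v .
\]
The last equality follows from $\prod_v(1-|v|^{-2})=(1-q^{-1})(1-q^{-2})$ and, with $z=|v|^{-1}$, the telescoping of the product in \eqref{eq:C}:
\[
\prod_{j=1}^{r-1}\left(1-\frac{jz^2}{(1+z)(1+jz)}\right)=\prod_{j=1}^{r-1}\frac{1+(j+1)z}{(1+z)(1+jz)}=\frac{(1+rz)(1-z)^r}{(1-z^2)^r}.
\]
The products converge absolutely and have positive factors, so $C_\ell>0$. Writing $Q/\lambda(Q)=P+\rho$ gives \eqref{eq:main}.

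Finally, the summand in \eqref{eq:Q} depends on $x$ only through the coordinates $e_v$. Moving a place from $\V_S$ to $\V_I$ therefore multiplies $Q$ by $r$, and leaves $P$ and $\rho$ unchanged.
\end{proof}

\begin{rem}\label{rem:periodic}
We check that $\rho\neq0$ when $\V=\varnothing$; this is not used elsewhere. A finitely supported family $(e_v)_v$ of elements of $\Z/\ell\Z$ is the family of valuations of exactly $\ell$ classes in $K^\times/K^{\times\ell}$ if $\sum_ve_v\deg v=0$, and of none otherwise. This gives the generating series found in \cite{B+},
\[
\ell+\sum_{n\ge1}N(n)u^n=\sum_{\zeta^\ell=1}\prod_v\Big(1+\sum_{i=1}^r(\zeta^iu)^{\deg v}\Big)=\sum_{\zeta^\ell=1}\frac{H_\zeta(u)}{\prod_{i=1}^r(1-q\zeta^iu)},
\]
where
\[
H_\zeta(u)=\Big(1+\sum_{i=1}^r\zeta^iu\Big)\prod_{v\ne\infty}\eta\big((\zeta u)^{\deg v},\dots,(\zeta^ru)^{\deg v}\big).
\]
This product converges absolutely and locally uniformly for $|u|<q^{-1/2}$. Since $r<q$, no factor vanishes on $|u|=1/q$. The $r$ summands with $\zeta\ne1$ are equal, so the series has a pole at $\omega/q$ for each $\ell$th root of unity $\omega\neq1$. If \eqref{eq:main} held with $\rho=0$, its only pole in $|u|<q^{-\theta}$ would be $1/q$.
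\end{rem}

\subsection{Quadratic extensions}\label{sec:two}

Let $\ell=2$. The quadratic extensions are the $K(\sqrt{cf})$, with $f$ monic and squarefree and two choices of $c$, and $\infty$ ramifies exactly when $\deg f$ is odd. So a nonempty set of places of total degree $n$ is the ramification set of two extensions if $n$ is even, and of none if $n$ is odd. Since $P=1$, the vanishing for odd $n$ in \eqref{eq:main} forces $\rho(n)=(-1)^n$.

Let $b_n$ count the sets of places of total degree $n$, with $b_n=0$ for $n<0$. Then
\[
\sum_nb_nu^n=\prod_v(1+u^{\deg v})=\frac{(1+u)(1-qu^2)}{1-qu}.
\]
Hence $b_0=1$, $b_1=q+1$, $b_2=q^2$, and $b_n=q^n-q^{n-2}$ for $n\ge3$. This gives the exact values of $N(n)$.

Let $b_n'$ count those sets that contain $v_0$, and put $d=\deg v_0$. Removing $v_0$ shows that $b_n'=b_{n-d}-b'_{n-d}$. The difference
\[
\delta_n=b_n'-\frac{1-q^{-2}}{1+q^{-d}}\,q^{n-d}
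\]
therefore satisfies $\delta_n=-\delta_{n-d}$ for $n\ge d+3$. For $n\le d+2$ it is a difference of two numbers in $[0,q^2]$. So $|\delta_n|\le q^2$ for all $n$, which gives \eqref{eq:ram2} and completes the proof of Theorem \ref{thm:main}. \qed

\section{Distribution of the number of points on covers}\label{sec:points}

\begin{proof}[Proof of Theorem \ref{thm:points}]
An $\ell$-cyclic extension with conductor of degree $n\ge1$ is totally ramified at some place, so its constant field is $\F_q$. The Riemann--Hurwitz formula gives $2g-2=-2\ell+rn$. The covers of genus $g$ thus come from the extensions with $n=2g/r+2$.

Isomorphism classes of covers are the orbits of $\mathrm{PGL}_2(\F_q)$ on the fields $L$, and the automorphism group of a cover has order $\ell$ times that of the stabilizer of $L$. By the orbit-stabilizer formula, each weighted count in the theorem is the corresponding number of $\ell$-cyclic extensions divided by $r\ell\,|\mathrm{PGL}_2(\F_q)|$. This factor cancels in the ratio.

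Let $\V$ be the set of the $q+1$ places of degree one. Above such a place, $C$ has $1$, $\ell$ or $0$ rational points according as the place is ramified, split or inert. The ratio in the theorem is therefore
\[
\sum_{\substack{\V=\V_R\sqcup\V_S\sqcup\V_I\\ |\V_R|+\ell|\V_S|=m}}\frac{N(n;\V_R,\V_S,\V_I)}{N(n)}
=\sum_{\substack{\V=\V_R\sqcup\V_S\sqcup\V_I\\ |\V_R|+\ell|\V_S|=m}}\ \prod_{v\in\V}c_v+O\left(\frac1n\right).
\]
Here we used Theorem \ref{thm:main}. For odd $\ell$ we have $P(n)+\rho(n)=n^{\ell-2}(1+O(1/n))$, while for $\ell=2$ the degree $n$ is even and $P(n)+\rho(n)=2$. When $|v|=q$, the three values of $c_v$ are the probabilities that $X_i$ equals $1$, $\ell$ and $0$. The sum on the right is thus $\Prob(X_1+\dots+X_{q+1}=m)$.
\end{proof}

\end{document}
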